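# Nearest points and intersection cohomology in graded Lie algebras

Claude

*Autonomous unpublished manuscript*

## Contents

Introduction

1. Graded root systems
2. Inner product and triangularity
3. Stalks
4. Proofs

## Introduction

**0.1.** Let $\mathbf k$ be an algebraically closed field and $G$ a connected reductive group over $\mathbf k$, with maximal torus $T$, root system $R$ and Lie algebra $\mathfrak g=\mathfrak t\oplus\bigoplus_{\alpha\in R}\mathfrak g^\alpha$. As in [LY4], the characteristic is $0$, or is large enough for $\mathfrak{sl}_2$-theory to work as in characteristic $0$.

Fix $m\in\mathbf Z_{>0}\cup\{\infty\}$ and a grading $\mathfrak g=\bigoplus_j\mathfrak g_j$ by $\mathbf Z/m$ (by $\mathbf Z$ if $m=\infty$) with $\mathfrak t\subset\mathfrak g_0$. It gives a partition $R=\bigsqcup_jR_j$. Let $G_0\supset T$ be the connected reductive subgroup with roots $R_0$, and let $W_0$ be its Weyl group. The variety $\mathfrak g_1^{nil}$ of nilpotent elements of $\mathfrak g_1$ is a finite union of $G_0$-orbits [V1].

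Let $\mathcal I$ be the set of pairs $(\mathcal O,\mathcal E)$ formed by such an orbit and the class of an irreducible equivariant local system on it. Write $\mathcal E^\sharp$ for the intersection cohomology complex on $\bar{\mathcal O}$, extended by zero and normalized so that $\mathcal E^\sharp[\dim\mathcal O]$ is perverse. Put
$$P_{\mathcal O',\mathcal E';\mathcal O,\mathcal E}=\sum_a\big[\mathcal H^a(\mathcal E^\sharp)|_{\mathcal O'}:\mathcal E'\big]\,v^{-a}.$$

**0.2.** Algorithms for these polynomials were given by Lusztig for $m=1$ [L1] and $m=\infty$ [L2, L3], and by Lusztig and Yun for $m<\infty$ [LY1, LY2, LY4]. The last paper concerns the *principal block* $\mathcal I_0\subset\mathcal I$, whose definition is recalled in 2.1. Let $\mathbf M$ be the $\mathcal I_0\times\mathcal I_0$ matrix with entries
$$(-v)^{\dim\mathcal O-\dim\mathcal O'}P_{\mathcal O',\mathcal E';\mathcal O,\mathcal E}.$$
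We give a short proof, the same for all $m$, of the main theorem of [LY4].

**Theorem 0.3** (Lusztig–Yun). *From the graded root system alone one can construct a finite set $\mathbf B$ and a $\mathbf B\times\mathbf B$ matrix $\mathbf M'$ over $\mathbf Z[v]$, such that an explicit bijection $h:\mathbf B\to\mathcal I_0$ carries $\mathbf M'$ to $\mathbf M$.*

**0.4.** The proof also gives the next result, which is Theorem 0.5 of [LY4]. That paper's further results on Weyl group representations (its Theorems 0.6 and 0.7) are not treated here.

**Theorem 0.5** (Lusztig–Yun). *From the graded root system alone one can construct a finite set $\Theta$ and a surjection $\chi:\mathbf B\to\Theta$, such that an explicit bijection $h':\Theta\to G_0\backslash\mathfrak g_1^{nil}$ sends $\chi(b)$ to the orbit in the pair $h(b)$.*

**0.6.** The proof in [LY4] uses the generation, purity and block decomposition theorems of [L2, LY1, LY2], and the recursion of [L3] involving two PBW bases. These rest on cuspidal local systems, induction functors and the Fourier transform. A second proof, in Appendix A of [LY4], dispenses with [L3] but keeps the other inputs.

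We use none of those theorems, and there is no induction on $G$. The argument has two steps.

1. The complexes defining $\mathcal I_0$ are indexed by the regions of a finite hyperplane arrangement. We order the regions by distance from the origin, with a rule for breaking ties. The midpoint of a chord lies inside the sphere, and this implies that *each region contributes at most one new simple summand* (2.4). So $\mathbf B$ is found by triangular elimination.
2. A one-parameter subgroup contracts the pieces of each fibre onto smooth projective varieties (3.3). This gives a triangular linear system for $\mathbf M$.

Beyond basic facts on reductive groups, perverse sheaves and intersection products, we use five general results: the decomposition theorem, the description of morphisms by convolution, the graded Jacobson–Morozov theorem, Białynicki-Birula's theorem, and purity for smooth projective varieties. Each is stated where it is needed.

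**0.7.** Several ingredients come from earlier work.

- The space $\mathbf V$ and its form are those of [L3, LY4]. Division by $[c]$ in 1.4 follows [LY4, Appendix A].
- The closest algorithm is Antor's [A] for Dynkin quivers. It computes the form as in 2.3, but starts from a triangular monomial basis already known in that case, where all local systems are trivial.
- Bases of convolution algebras made of wall crossings occur in [S], and along straight paths in [W].
- The recursion in 1.2 is a Euclidean counterpart of an argument of Evens and Mirković [EM], which alternates the Langlands classification with the Iwahori–Matsumoto involution. See also [BC, M].
- Lemma 3.2 is a case of Kempf's optimality theory [K], proved directly.
- Proposition 3.3 uses the method of De Concini, Lusztig and Procesi [DLP]. For $m=1$ compare [PS].

I have not found the ordering 1.2 or Proposition 2.4 in the literature.

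**0.8. Notation.** Let $\mathcal A=\mathbf Z[v,v^{-1}]$. An element of $\mathcal A$ is *symmetric* if it is fixed by $v\mapsto v^{-1}$. Morphisms of complexes are taken in the ordinary derived category of $\bar{\mathbf Q}_l$-sheaves. We write $D$ for Verdier duality, $H_*$ for Borel–Moore homology, and $gx$ for $\mathrm{Ad}(g)x$. A *constituent* of a complex is a simple perverse sheaf some shift of which is a direct summand.

## 1. Graded root systems

**1.1.** This section constructs $\mathbf B,\mathbf M',\Theta,\chi$ without reference to $G$. Let $\mathbf Y$ be the real span of the coroots, with the $W_0$-invariant inner product $y\cdot y'=\sum_{\alpha\in R}\alpha(y)\alpha(y')$.

The *walls* are the hyperplanes $\alpha=1$ with $\alpha\in R_1$. The *mirrors* are the hyperplanes $\alpha=0$ with $\alpha\in R_0$. A *region* is a connected component of the complement of the walls. A point is *generic* if it is on no wall or mirror.

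For $y,y'\in\mathbf Y$, let $\ell(y,y')$ be the number of mirrors strictly separating them. Put
$$\tau(y,y')=\#\{\text{walls strictly separating }y,y'\}-2\ell(y,y'),$$
$$d(y)=\#\{\alpha\in R_0:\alpha(y)<0\}+\#\{\alpha\in R_1:\alpha(y)\ge1\}.$$
Write $W_\lambda$ and $W_c$ for the stabilizers in $W_0$ of a point $\lambda$ and a region $c$. For generic $y$, let $\lambda\circ y$ be the generic point $\lambda+t(y-\lambda)$ with $t>0$ small. Only its position relative to the walls and mirrors will matter.

**1.2. Heights.** Consider any Euclidean vector space $E$ with a finite set of affine hyperplanes, called walls, none containing $0$. For a region $c$, let $\mu_c$ be the point of $\bar c$ nearest to $0$. By induction on $\dim E$ we define a sequence $\operatorname{ht}(c)$, and a point $y_c$ depending on a parameter $\epsilon>0$.

If $\mu_c=0$, put $\operatorname{ht}(c)=(0)$ and $y_c=0$.

Suppose $\mu=\mu_c\ne0$. Regard $E_\mu=2\mu+\mu^\perp$ as a Euclidean space with origin $2\mu$. Its walls are the nonempty traces of the walls through $\mu$. None contains $2\mu$, since a wall through $\mu$ and $2\mu$ would contain $0$.

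The open rays from $\mu$ through points of $c$ fill a region of the arrangement of walls through $\mu$. This cone agrees with $c$ near $\mu$. It lies in the half-space $(y-\mu)\cdot\mu>0$, because $c$ is open and convex and $\mu$ is its nearest point. So the cone meets $E_\mu$ in a region $c^\flat$, and the pair $(\mu,c^\flat)$ determines $c$. Put
$$\operatorname{ht}(c)=\big(|\mu|^2,\operatorname{ht}(c^\flat)\big),\qquad y_c=\mu+\epsilon(y_{c^\flat}-\mu).$$

Order heights lexicographically. By induction, $y_c\to\mu_c$ as $\epsilon\to0$, and $y_c\in c$ for small $\epsilon$.

**Lemma 1.3.** *Let $\epsilon$ be sufficiently small. Let $c_1\ne c_2$ be regions of equal height, and let $z$ be the midpoint of $y_{c_1}$ and $y_{c_2}$. Every region $c$ with $z\in\bar c$ satisfies $\operatorname{ht}(c)<\operatorname{ht}(c_1)$.*

*Proof.* The points $\mu_{c_1},\mu_{c_2}$ have equal norm. If they differ, their midpoint has smaller norm. Then $|\mu_c|\le|z|<|\mu_{c_1}|$ for small $\epsilon$.

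Suppose both equal $\mu$. Then $\mu\neq0$, since $0$ is on no wall. The regions $c_1^\flat,c_2^\flat$ are distinct and of equal height, and $z=\mu+\epsilon(z^\flat-\mu)$, where $z^\flat$ is the corresponding midpoint in $E_\mu$.

For small $\epsilon$, the point $z$ is so close to $\mu$ that $\mu\in\bar c$. Either $|\mu_c|<|\mu|$ and we are done, or $\mu_c=\mu$. In the second case, central projection from $\mu$ shows that $z^\flat$ lies in the closure of $c^\flat$. Induction on $\dim E$ gives $\operatorname{ht}(c^\flat)<\operatorname{ht}(c_1^\flat)$. ∎

From now on $E=\mathbf Y$ and $\epsilon$ is fixed. For $w\in W_0$ we have $\operatorname{ht}(wc)=\operatorname{ht}(c)$ and $y_{wc}=wy_c$.

**1.4.** Take the $\mathbf Q(v)$-vector space with one basis vector for each connected component of the set of generic points. Write $I_y$ for the vector attached to the component of $y$. Define a symmetric bilinear form by
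$$(I_y:I_{y'})=\Pi\sum_{w\in W_0}v^{\tau(y,wy')},$$
where $\Pi=\sum_{w\in W_0}v^{2\ell(y,wy)}$ is the Poincaré polynomial of $W_0$ in $v^2$. Let $\mathbf V$ be the quotient by the radical. In $\mathbf V$ we have $I_{wy}=I_y$.

For a region $c$, let $\nu_c$ be the number of reflections in $W_c$. Choose a generic $y\in c$ and put
$$[c]=\sum_{w\in W_c}v^{\nu_c-2\ell(y,wy)},\qquad J_c=[c]^{-1}I_y.$$

**1.5. The set $\mathbf B$.** List the regions as $c_1,\dots,c_n$ in order of nondecreasing height. We build subsets $\mathbf B_i\subset\mathbf V$, starting from $\mathbf B_0=\emptyset$. The following is proved in 4.1.

(a) *There are unique symmetric $f_b\in\mathcal A$, for $b\in\mathbf B_{i-1}$, such that $x_i=J_{c_i}-\sum_bf_bb$ satisfies $(x_i:b)\in v\mathbf Z[v]$ for all $b\in\mathbf B_{i-1}$.*

To find $x_i$, start with $x=J_{c_i}$. While some $(x:b)$ has a nonzero term $av^{-k}$ with $k\ge0$, choose $b$ and the term so that $k$ is maximal. Subtract $a(v^k+v^{-k})b$ from $x$ if $k>0$, and $ab$ if $k=0$.

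If $x_i=0$, put $\mathbf B_i=\mathbf B_{i-1}$. Otherwise adjoin $b=x_i$, and set $c(b)=c_i$ and $\mu_b=\mu_{c_i}$. Finally put
$$\mathbf B=\mathbf B_n,\qquad\chi(b)=W_0\mu_b,\qquad\Theta=\chi(\mathbf B).$$
We shall see that $\mathbf B$ is a basis of $\mathbf V$, and that $\mathbf B$ and $\chi$ are independent of the choices.

**1.6. The matrix $\mathbf M'$.** Write $I_y=\sum_{b\in\mathbf B}N_b(y)\,b$. For $b'\in\mathbf B$, put $\mu=\mu_{b'}$ and consider the equations
$$\sum_{b\in\mathbf B}Q_{b',b}\,N_b(y)=\sum_{w\in W_\mu\backslash W_0}v^{\tau(\mu,wy)}N_{b'}(\mu\circ wy)\qquad(y\text{ generic}).\tag{a}$$
For $y\in c(b)$, the vector $I_y$ is $[c(b)]\,b$ plus a combination of earlier elements of $\mathbf B$. So one equation for each $b$ determines the unknowns $Q_{b',b}$ successively. We show in 4.2 that all the equations then hold. Define
$$\mathbf M'_{b',b}=(-1)^{d(\mu_b)-d(\mu_{b'})}Q_{b',b}.$$

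**1.7. Example.** Take type $C_2$ and $m=\infty$, with $R_0=\{\pm(e_1-e_2)\}$ and $R_1=\{2e_1,e_1+e_2,2e_2\}$. Up to $W_0$ there is one region $C_k$ separated from $0$ by $k$ walls, for $0\le k\le3$. Writing $I_k,J_k$ for its vectors, we have
$$(I_k:I_j)=(1+v^2)\big(v^{|k-j|}+v^{1-|k+j-3|}\big).$$
The construction gives:

| region | nearest point | height | $[c]$ | new element |
|---|---|---|---|---|
| $C_0$ | $(0,0)$ | $(0)$ | $v+v^{-1}$ | $b_0=J_0$ |
| $C_1$ | $(\frac12,0)$ | $(3,0)$ | $1$ | $b_1=J_1-b_0$ |
| $C_3$ | $(\frac12,\frac12)$ | $(6,0)$ | $v+v^{-1}$ | $b_3=J_3$ |
| $C_2$ | $(\frac12,\frac12)$ | $(6,6,0)$ | $1$ | $b_2=J_2-b_3$ |

In this order,
$$\mathbf M'=\begin{pmatrix}1&v^2&-v^3&-v\\0&1&-v&0\\0&0&1&0\\0&0&0&1\end{pmatrix}.$$
Here $\mathfrak g_1$ is the space of binary quadratic forms. The second entry of the height distinguishes the two local systems on the open orbit.

## 2. Inner product and triangularity

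**2.1.** For $y\in\mathbf Y$, let $P_y\supset T$ be the parabolic subgroup of $G_0$ with roots $\{\alpha\in R_0:\alpha(y)\ge0\}$. It stabilizes the subspace
$$V_y=\bigoplus_{\alpha\in R_1,\ \alpha(y)\ge1}\mathfrak g^\alpha\subset\mathfrak g_1^{nil}.$$
If $y$ is generic, $P_y$ is a Borel subgroup, written $B_y$. Let $\mathcal B$ be the variety of Borel subgroups of $G_0$, and put
$$X_y=\{(gB_yg^{-1},gx):g\in G_0,\ x\in V_y\}\subset\mathcal B\times\mathfrak g_1.$$
This is a vector bundle over $\mathcal B$ of total dimension $d(y)$, and $X_{wy}=X_y$ for $w\in W_0$. Let $K_y$ be the direct image of $\bar{\mathbf Q}_l[d(y)]$ under the proper map $X_y\to\mathfrak g_1$.

By the decomposition theorem [BBD], a proper direct image of the constant sheaf on a smooth variety is a sum of shifted simple perverse sheaves. The constituents of $K_y$ are equivariant, so they have the form $\mathcal E^\sharp[\dim\mathcal O]$ with $(\mathcal O,\mathcal E)\in\mathcal I$. The *principal block* $\mathcal I_0$ consists of the pairs arising for some generic $y$. We identify these pairs with their perverse sheaves.

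This is the definition in [LY4, 3.3]. The alcoves there avoid some additional hyperplanes, which can be arranged by moving $y$ slightly. For $m=\infty$ one also translates by the point of $\mathbf Y$ defining the grading.

For $y$ in a region $c$, the space $V_c=V_y$ depends only on $c$, and it determines $c$. Its stabilizer $P_c$ in $G_0$ contains $B_y$ for every generic $y\in c$. Hence $P_c$ is parabolic, with Weyl group $W_c$.

Let $K_c$ be the direct image on $\mathfrak g_1$ of the constant perverse sheaf on $G_0\times_{P_c}V_c$. It is self-dual and is a sum of shifted simple perverse sheaves. The map $X_y\to G_0\times_{P_c}V_c$ is a bundle with fibre the flag variety $P_c/B_y$, of dimension $\nu_c$. By Leray–Hirsch,
$$K_y\cong\bigoplus_{w\in W_c}K_c[\nu_c-2\ell(y,wy)].\tag{a}$$

**2.2.** We recall convolution; see [CG, 8.6], and [CH, §2] for the $l$-adic version. For generic $y,y'$,
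$$\operatorname{Hom}(K_y,K_{y'}[j])=H_{d(y)+d(y')-j}(X_y\times_{\mathfrak g_1}X_{y'}).$$
Up to sign, composition through $K_z$ is computed by pulling two classes back to $X_y\times X_z\times X_{y'}$, intersecting them with supports, and pushing forward to $X_y\times X_{y'}$.

**2.3.** For generic $y,y'$, let $O(y,y')$ be the $G_0$-orbit of $(B_y,B_{y'})$ in $\mathcal B\times\mathcal B$. Let $Z(y,y')$ be its preimage in $X_y\times_{\mathfrak g_1}X_{y'}$. Then $Z(y,y')\to O(y,y')$ is a vector bundle with fibre $V_y\cap V_{y'}$. The first projection $O(y,y')\to\mathcal B$ is a bundle of affine spaces of dimension $\ell(y,y')$. Consequently
$$2\dim Z(y,y')=d(y)+d(y')-\tau(y,y'),\tag{a}$$
and $H_*(Z(y,y'))$ is freely generated over $H^*(\mathcal B)$ by the fundamental class.

By the Bruhat decomposition, the $Z(y,wy')$ with $w\in W_0$ partition $X_y\times_{\mathfrak g_1}X_{y'}$. Add them in order of increasing $\ell(y,wy')$. Their homology is even, so the long exact sequences break into short ones. This proves:

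(b) *For each $w\in W_0$, let $\sigma_w$ be a homogeneous class on the preimage of $\overline{O(y,wy')}$ which restricts to a nonzero multiple of $[Z(y,wy')]$. For example, one can take $[\overline{Z(y,wy')}]$. Let $\xi$ run through a homogeneous basis of $H^*(\mathcal B)$, pulled back through the first factor. Then the classes $\xi\cap\sigma_w$ form a basis of $\bigoplus_j\operatorname{Hom}(K_y,K_{y'}[j])$, with $\xi\cap\sigma_w$ in degree $j=\deg\xi+\tau(y,wy')$.*

In particular,
$$\sum_j\dim\operatorname{Hom}(K_y,K_{y'}[j])\,v^j=(I_y:I_{y'}).\tag{c}$$

**Proposition 2.4.** *Fix a region $c$. Call a simple perverse sheaf old if it is a constituent of some $K_{c'}$ with $\operatorname{ht}(c')<\operatorname{ht}(c)$. Then $K_c=K'\oplus S$, where $K'$ is a sum of shifts of old sheaves, and $S$ is zero or a self-dual simple perverse sheaf.*

*Proof.* Call a morphism *negligible* if it factors through a sum of shifts of old sheaves. These morphisms form a two-sided ideal. Choose a generic $y\in c$ very close to $y_c$. We apply 2.3(b) to the graded endomorphisms of $K_y$.

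*Step 1: for $w\notin W_c$, we can choose $\sigma_w$ so that every $\xi\cap\sigma_w$ is negligible.*

Put $y'=wy$, and choose a generic $z$ very close to $(y+y')/2$. The closure of the region of $z$ contains $(y_c+y_{wc})/2$. By Lemma 1.3 and 2.1(a), all constituents of $K_z$ are old.

A wall or mirror with $y$ and $y'$ on the same side has $z$ on that side too. Hence $V_y\cap V_{y'}\subset V_z$, and
$$\ell(y,z)+\ell(z,y')=\ell(y,y'),\qquad\tau(y,z)+\tau(z,y')=\tau(y,y').$$
Let $\sigma_w$ be the convolution of $[\overline{Z(y,z)}]$ and $[\overline{Z(z,y')}]$. It factors through a shift of $K_z$. By the projection formula, so does each $\xi\cap\sigma_w$. It remains to check the hypothesis of 2.3(b).

Let $(B_1,B_2)\in\overline{O(y,z)}$ and $(B_2,B_3)\in\overline{O(z,y')}$. Since the lengths add, the multiplication rule for Bruhat cells gives $(B_1,B_3)\in\overline{O(y,y')}$. It also gives $B_2=B_z$ when $(B_1,B_3)=(B_y,B_{y'})$.

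Thus $\sigma_w$ is supported over $\overline{O(y,y')}$. Over $(B_y,B_{y'})$, the intersection defining it has fibre $V_y\cap V_z\cap V_{y'}=V_y\cap V_{y'}$. So over $O(y,y')$ this intersection is irreducible and maps bijectively onto $Z(y,y')$. By 2.3(a) and the additivity of $\tau$, its expected dimension is
$$\dim Z(y,z)+\dim Z(z,y')-d(z)=\dim Z(y,y').$$
It is therefore a proper intersection in a smooth variety, and has positive multiplicity [F, 8.2]. Hence $\sigma_w$ restricts to a nonzero multiple of $[Z(y,y')]$.

*Step 2: counting endomorphisms.*

For $w\in W_c$ we have $\tau(y,wy)=-2\ell(y,wy)\ge-2\nu_c$, with equality only for the longest element. By 2.3(b) and Step 1, the space $\operatorname{Hom}(K_y,K_y[-2\nu_c])$ has dimension at most $1$ modulo negligible morphisms.

By 2.1(a), $K_c[-\nu_c]$ is a direct summand of both $K_y$ and $K_y[-2\nu_c]$. So $\operatorname{End}(K_c)$ also has dimension at most $1$ modulo negligible morphisms.

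Decompose $K_c$ into shifted simple perverse sheaves. By Krull–Schmidt, the projector onto a summand is not negligible unless that summand is a shift of an old sheaf. Nonzero orthogonal idempotents are linearly independent. So there is at most one summand $S[k]$ with $S$ not old.

Both $K_c$ and the set of old sheaves are stable under $D$. Hence $S[k]\cong(DS)[-k]$, which gives $k=0$ and $DS\cong S$. ∎

## 3. Stalks

**3.1.** Fix an orbit $\mathcal O\subset\mathfrak g_1^{nil}$. The graded Jacobson–Morozov theorem ([V2]; see also [LY1, 2.3]) gives a homomorphism $SL_2\to G$ which maps the diagonal torus into $T$, and whose differential maps the standard raising element to some $e\in\mathcal O$. Let $2\lambda\in\mathbf Y$ be the resulting cocharacter.

For $r\in\frac12\mathbf Z$, let $\mathfrak g(r)$ be the subspace of $\lambda$-weight $r$, so that $e\in\mathfrak g(1)$. Write $P=P_\lambda=LU$, where $L$ is the centralizer of $2\lambda$ in $G_0$ and $U$ is the unipotent radical.

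By $\mathfrak{sl}_2$-theory, $\operatorname{ad}(e)^{2r}:\mathfrak g(-r)\to\mathfrak g(r)$ is bijective for $r>0$. In particular $[\mathfrak g(r-1),e]=\mathfrak g(r)$ for $r\ge1$. Taking components in $\mathfrak g_1$ gives $[\operatorname{Lie}P,e]=V_\lambda$. Hence:

(a) *The map $P\to V_\lambda$, $p\mapsto p^{-1}e$, is smooth. In particular $G_0V_\lambda=\bar{\mathcal O}$.*

**Lemma 3.2.** (a) *If $V_y$ meets $\mathcal O$, then $|y|\ge|\lambda|$, with equality only if $y\in W_0\lambda$.*

(b) *If $g\in G_0$ and $g^{-1}e\in V_\lambda$, then $g\in P$.*

*Proof.* Suppose $g^{-1}e\in V_y$. Write $g\in p\dot wP_y$, with $p\in P$ and $\dot w$ a representative of $w\in W_0$. Then $p^{-1}e\in V_{wy}$. Since $V_{wy}$ is $T$-stable, it contains the component $e'$ of $p^{-1}e$ in $\mathfrak g(1)$. This component is $L$-conjugate to $e$, so $\operatorname{ad}(e')^{2r}:\mathfrak g(-r)\to\mathfrak g(r)$ is bijective for $r>0$.

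Take a nonzero term of its determinant in bases of root vectors. It matches the roots $\beta$ of $\mathfrak g(-r)$ with the roots $\beta'$ of $\mathfrak g(r)$. Since $e'\in V_{wy}$, each matched pair satisfies $\beta'(wy)-\beta(wy)\ge2r$. Summing gives
$$\sum_{\alpha\in R,\ \alpha(\lambda)=r}\alpha(wy-\lambda)\ge0.$$
Multiply by $2r$ and sum over $r>0$. We obtain $(wy-\lambda)\cdot\lambda\ge0$, that is,
$$|y|^2\ge|\lambda|^2+|wy-\lambda|^2.$$
This proves (a). For $y=\lambda$ it gives $w\lambda=\lambda$, which proves (b). ∎

By (b), the stabilizer $G_0^e$ lies in $P$. With 3.1(a), this gives $\dim\mathcal O=d(\lambda)$.

For a sum $K$ of shifted equivariant simple perverse sheaves, put
$$\operatorname{st}(K)=\sum_jv^{-j}\,[\mathcal H^jK|_{\mathcal O}].$$
The brackets denote classes of equivariant local systems, or equivalently of representations of the component group of $G_0^e$.

**Proposition 3.3.** *For generic $y$,*
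$$\operatorname{st}(K_y)=\sum_{w\in W_\lambda\backslash W_0}v^{\tau(\lambda,wy)}\operatorname{st}(K_{\lambda\circ wy}).$$

*Proof.* Let $F_y\subset\mathcal B$ be the fibre of $X_y$ over $e$, so that
$$\operatorname{st}(K_y)=\sum_jv^{d(y)-j}[H^j(F_y)].$$
Let $F_y^\circ$ be its intersection with the $P$-orbit of $B_y$. By the Bruhat decomposition, $F_y$ is the disjoint union of the $G_0^e$-stable pieces $F_{wy}^\circ$, for $w\in W_\lambda\backslash W_0$. We first study one piece, and rename $wy$ as $y$.

The preimage of $F_y^\circ$ in $P$ is the preimage of the subspace $V_\lambda\cap V_y$ under the smooth map 3.1(a). So $F_y^\circ$ is smooth, and is empty or of pure dimension
$$\delta(y)=\#\{\alpha\in R_0:\alpha(\lambda)\ge0>\alpha(y)\}-\#\{\alpha\in R_1:\alpha(\lambda)\ge1>\alpha(y)\}.$$
Put $z=\lambda\circ y$. Since $V_z\subset V_\lambda$, Lemma 3.2(b) gives $F_z=F_z^\circ$. Thus $F_z$ is smooth and projective.

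The cocharacter $2\lambda$ contracts the $P$-orbit of $B_y$ onto the $L$-orbit of $B_y$. Since $B_z=(L\cap B_y)U$, this contraction is identified with the $P$-equivariant morphism
$$q:P/(P\cap B_y)\to P/B_z.$$
The closed subvariety $F_y^\circ$ is stable under $2\lambda$, which only rescales $e$. Its fixed locus is identified by $q$ with $F_z$, because $Le\subset\mathfrak g(1)$ and $V_y\cap\mathfrak g(1)=V_z\cap\mathfrak g(1)$.

We now use Białynicki-Birula's theorem [BB, 4.1] in the following form. If $\mathbf G_m$ acts on a smooth quasi-projective variety and $x\mapsto\lim_{t\to0}tx$ is an everywhere defined morphism, then this morphism is a bundle of affine spaces over the fixed locus. So $q:F_y^\circ\to F_z$ is such a bundle, of rank $k=\delta(y)-\delta(z)$. It is $G_0^e$-equivariant, and gives
$$H_c^j(F_y^\circ)\cong H^{j-2k}(F_z)(-k).\tag{a}$$

Let $s_+$ count the $\alpha\in R_1$ with $\alpha(\lambda)>1>\alpha(y)$, and let $s_-$ count those with $\alpha(\lambda)<1<\alpha(y)$. Then $k=\ell(\lambda,y)-s_+$ and $d(y)-d(z)=s_--s_+$. Hence $d(y)-d(z)-2k=\tau(\lambda,y)$, and (a) becomes
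$$\sum_jv^{d(y)-j}[H_c^j(F_y^\circ)]=v^{\tau(\lambda,y)}\operatorname{st}(K_z).\tag{b}$$

Finally, the $j$-th cohomology of a smooth projective variety is pure of weight $j$ [D]; over a general field, weights are defined by spreading out. By (a), each $H_c^j(F_{wy}^\circ)$ is pure of weight $j$. Assemble $F_y$ from its pieces in order of increasing dimension of the $P$-orbits. The connecting maps in the long exact sequences join spaces of different weights, so they vanish. Summing (b) over the pieces proves the proposition. ∎

## 4. Proofs

**4.1. The bijection $h$.** Let $\mathcal K$ be the free $\mathcal A$-module with basis $\mathcal I_0$. A sum of shifts of sheaves in $\mathcal I_0$ has a class in $\mathcal K$, with the shift $[1]$ acting as $v$.

Apply Proposition 2.4 along the list $c_1,\dots,c_n$. Each $K_{c_i}$ has at most one constituent not seen earlier. That constituent is self-dual, and has coefficient $1$ in $[K_{c_i}]$. Therefore every sheaf in $\mathcal I_0$ is self-dual, and the classes $[K_c]$ span $\mathcal K$.

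Define an $\mathcal A$-bilinear form on $\mathcal K$ by
$$(K:K')=\sum_j\dim\operatorname{Hom}\big(K,(DK')[j]\big)\,v^j.$$
Perverse sheaves have no morphisms of negative degree. With Schur's lemma this gives
$$(S:S')\in\delta_{S,S'}+v\mathbf Z[v]\qquad(S,S'\in\mathcal I_0).\tag{a}$$
In particular the form is nondegenerate.

The assignment $I_y\mapsto[K_y]$ preserves the forms by 2.3(c). Its image spans $\mathbf Q(v)\otimes\mathcal K$ by 2.1(a). Its kernel is therefore the radical, and it identifies
$$\mathbf V=\mathbf Q(v)\otimes_{\mathcal A}\mathcal K,\qquad J_c=[K_c].$$

We show by induction that 1.5(a) holds and that $\mathbf B_i$ is the set of constituents of $K_{c_1},\dots,K_{c_i}$. For $b\in\mathbf B_{i-1}$, take $f_b$ to be the coefficient of $b$ in $[K_{c_i}]$. It is symmetric by self-duality. The remainder $x_i$ is zero or the new constituent, so $(x_i:b)\in v\mathbf Z[v]$ by (a).

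Any other candidate is $x=x_i+\sum_bg_bb$, with symmetric $g_b$ not all zero. Let $k\ge0$ be their largest degree. By (a), each $(x:b)$ lies in $v^{-k}\mathbf Z[v]$ and has the same coefficient of $v^{-k}$ as $g_b$. So $x$ fails the required condition. The same observation shows that each subtraction in 1.5 removes the extreme terms of one $g_b$, so the procedure ends at $x_i$.

This completes the induction. Our identification thus restricts to a bijection $h:\mathbf B\to\mathcal I_0$. Explicitly, $h(b)$ is the unique constituent of $K_{c(b)}$ that occurs for no earlier region.

**4.2. Proof of Theorem 0.3.** Write $h(b)=(\mathcal O_b,\mathcal E_b)$. Fix $b'\in\mathbf B$ and apply §3 to $\mathcal O=\mathcal O_{b'}$.

For $z=\lambda\circ wy$ we have $V_z\subset V_\lambda$, so $K_z$ is supported on $\bar{\mathcal O}$. Only its constituents with support exactly $\bar{\mathcal O}$ contribute to $\operatorname{st}(K_z)$. Hence the coefficient of $\mathcal E_{b'}$ in $\operatorname{st}(K_z)$ is $v^{\dim\mathcal O}N_{b'}(z)$. Taking this coefficient in Proposition 3.3 gives, for all generic $y$,
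$$\sum_bv^{\dim\mathcal O_b-\dim\mathcal O_{b'}}P_{h(b');h(b)}\,N_b(y)=\sum_{w\in W_\lambda\backslash W_0}v^{\tau(\lambda,wy)}N_{b'}(\lambda\circ wy).\tag{a}$$

It remains to identify $\lambda$. We claim:

(b) $\mu_{b'}\in W_0\lambda$.

Take a generic $y$ in $c=c(b')$. The terms on the left of (a) have nonnegative coefficients, and the term $b=b'$ is nonzero. So $h(b')$ is a constituent of some $K_{\lambda\circ wy}$, and hence of $K_{c'}$ for a region $c'$ whose closure contains $\lambda$. Since $c$ is the first region for which $h(b')$ occurs,
$$|\mu_c|\le|\mu_{c'}|\le|\lambda|.$$
On the other hand, $V_c$ meets $\mathcal O$, and $V_c\subset V_{\mu_c}$. Lemma 3.2(a) now gives (b).

It follows that $\dim\mathcal O_{b'}=d(\mu_{b'})$ for every $b'$. After conjugating the homomorphism in 3.1 by an element of $N_{G_0}(T)$, we may assume $\lambda=\mu_{b'}$. Then (a) says that
$$Q_{b',b}=v^{\dim\mathcal O_b-\dim\mathcal O_{b'}}P_{h(b');h(b)}$$
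solves 1.6(a). That system has at most one solution, so $h$ carries $\mathbf M'$ to $\mathbf M$. The entries lie in $\mathbf Z[v]$ by the support condition for intersection cohomology. ∎

**4.3. Proof of Theorem 0.5.** By Lemma 3.2(a), an orbit $\mathcal O$ determines $W_0\lambda$. By 3.1(a), $W_0\lambda$ determines $\mathcal O$. By 4.2(b), this correspondence matches $\mathcal O_b$ with $\chi(b)$.

Every orbit $\mathcal O$ is some $\mathcal O_b$. Indeed, for small $t>0$ the point $(1+t)\lambda$ lies in a region $c$ with $V_c=V_\lambda$. The complex $K_c$ has support $\bar{\mathcal O}$, so one of its constituents does too.

The required bijection $h'$ therefore sends $W_0\mu\in\Theta$ to the dense orbit in $G_0V_\mu$. ∎
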